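\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathscr H}
\newcommand{\vi}{\mathfrak v_\infty}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short construction of segregated solutions]{A short construction of segregated solutions for weakly coupled Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pistoia and Vaira on segregated solutions of cubic Schr\"odinger systems with three or more components. In the attractive regime we obtain their full statement under weaker hypotheses. In the repulsive regime we show that their statement is false without a lower bound on the strength of the coupling, and we prove it under a lower bound whose exponent is optimal.
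\end{abstract}
\maketitle

\section{Introduction}

This paper concerns positive solutions of the system
\begin{equation}\label{sys}
-\Delta u_i+V(x)u_i=u_i^3+\beta u_i\sum_{j\ne i}u_j^2\quad\text{in }\R^n,\qquad i=1,\dots,d,
\end{equation}
where $n=2,3$ and $d\ge3$. It describes standing waves of a Bose--Einstein condensate with $d$ species, which attract each other if $\beta>0$ and repel each other if $\beta<0$. The potential $V$ is continuous and radial, with
\begin{equation}\label{V1}
\lim_{|x|\to\infty}|x|^\nu\,(V(x)-1)=\vi\neq0\quad\text{for some }\nu>1,
\end{equation}
and, for some $c>0$,
\begin{equation}\label{V2}
\|u\|^2:=\int_{\R^n}\big(|\nabla u|^2+Vu^2\big)\ge c\|u\|_{H^1}^2\quad\text{for all }u\in H^1(\R^n).
\end{equation}
Condition \eqref{V2} holds if $V>0$. It is tacit in \cite{PV}, and without it there are no positive solutions for small $\beta$ (Remark \ref{nec}).

We look for \emph{segregated} solutions, whose components concentrate at different points. Let $U\in H^1(\R^n)$ be the positive radial solution of $-\Delta U+U=U^3$, and set
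\begin{equation}\label{W}
W_\rho(x):=\sum_{\ell=1}^kU(x-\rho\xi_\ell),\qquad
\xi_\ell:=\Big(\cos\tfrac{2\pi(\ell-1)}k,\sin\tfrac{2\pi(\ell-1)}k,0\Big)\in\R^2\times\R^{n-2}.
\end{equation}
Let $\Theta_i$ be the clockwise rotation of the $(x_1,x_2)$-plane by $2\pi(i-1)/(dk)$. Let $\Hs$ be the space of functions in $H^1(\R^n)$ that are even in $x_2,\dots,x_n$ and invariant under the rotation of that plane by $2\pi/k$.

We recall what is known. Wei \& Yan \cite{WY} found solutions of the scalar equation close to $W_\rho$, with $k$ large and $\rho$ of order $k\ln k$. Peng \& Wang \cite{PW} treated two components. For $d\ge3$ and $\nu>\max\{1,\frac2{d-2}\}$, and under a $C^1$ version of \eqref{V1}, the main theorem of Pistoia \& Vaira \cite[Theorem 1.1]{PV} asserts the following. For each large $k$ there is $\beta_k>0$ such that \eqref{sys} has a positive solution $u_i=u\circ\Theta_i$, with $u\sim W_\rho$ and $\rho\sim Rk\ln k$ for some $R>0$, whenever
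\[
\text{(A)}\quad \vi>0,\ \ 0<\beta<\beta_k,\qquad\text{or}\qquad
\text{(R)}\quad \vi<0,\ \ -\beta_k<\beta<0 .
\]
Their argument corrects $W_\rho$ by the solution of a linear problem, inverts the linearized operator in weighted $L^\infty$ spaces, and uses sharp $C^1$ asymptotics of interaction integrals. Li, Wei \& Wu \cite{LWW} later treated much more general systems, with fixed couplings that need not be small. They also correct the ansatz, and they make nearly sharp estimates of the correction in order to expand the reduced energy. Related constructions deal with a large number of components \cite{CP} and with non-symmetric potentials \cite{HLWW}.

We address two questions.
\begin{itemize}
\item[(Q1)] Can the solutions of \cite{PV} be obtained from $W_\rho$ alone, using only rough estimates?
\item[(Q2)] In case (R), can the repulsion really be arbitrarily weak?
\end{itemize}
Both answers involve the exponent
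\[
b_*:=\frac{\nu(d-2)}d .
\]

\begin{theorem}\label{main}
Assume \eqref{V1} and \eqref{V2}, and fix $\bar b\in(0,b_*)$. There are $\beta_0\in(0,1)$ and $k_0$ such that, if $k\ge k_0$ and
\begin{itemize}
\item[(i)] either $\vi>0$ and $0<\beta\le\beta_0$,
\item[(ii)] or $\vi<0$ and $-\beta_0\le\beta\le-k^{-\bar b}$,
\end{itemize}
then \eqref{sys} has a positive solution $u_i=u\circ\Theta_i$ with $u\in\Hs$. Write $|\beta|=k^{-b}$. As $k\to\infty$, uniformly in $\beta$,
\[
\|u-W_\rho\|_{H^1}+\|u-W_\rho\|_{\infty}\to0,\qquad
\rho=\frac{r_*+o(1)}{2\pi}\,k\ln k,\qquad r_*:=\max\Big\{\nu,\frac d2(\nu-b)\Big\}.
\]
\end{theorem}

Part (i) contains assertion (A), with $\beta_k=k^{-b_*}$ and $R=\nu/(2\pi)$. Neither the condition $\nu>\frac2{d-2}$ nor any hypothesis on $\nabla V$ is needed. Part (ii) differs from (R), since it excludes $\beta$ very close to $0$. This cannot be avoided: \emph{assertion \textup{(R)} is false as stated}, and $b_*$ cannot be increased.

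\begin{theorem}\label{sharp}
Let $V\in C^1$ be positive and radially nondecreasing, and assume \eqref{V1} with $\vi<0$ and $\tau^{\nu+1}V'(\tau)\to\nu|\vi|$ as $\tau\to\infty$. Let $b>b_*$ and $R>0$. Then there is no sequence, with $k\to\infty$, of positive solutions $u_i=u\circ\Theta_i$ of \eqref{sys} such that
\[
u\in\Hs,\qquad -k^{-b}\le\beta\le0,\qquad \|u-W_\rho\|_\infty\to0,\qquad\rho\sim Rk\ln k .
\]
\end{theorem}

An example is $V=1-\frac12(1+|x|^2)^{-\nu/2}$, which is admissible in \cite{PV}. The solutions of \cite{PV} are sought in $\Hs$, and Remark \ref{nosym} shows that (R) fails outside $\Hs$ too. The gap is in the last step of \cite[\S2.9]{PV}, where $1/|\beta|$ is bounded by $k^b$ although only $|\beta|\lesssim k^{-b}$ is assumed, and where the size of $\beta$ is disregarded in locating $\rho$. We do not decide the borderline case $\beta=-k^{-b_*+o(1)}$.

The proof of Theorem \ref{main} rests on two observations. First, the species interact through the energy $-\frac\beta4Q$, where $Q=\int W_\rho^2\sum_{i\ge2}W_\rho^2\circ\Theta_i$. The error they cause in the equation has squared $L^2$ norm at most $C\beta^2Q$, simply because $W_\rho$ is bounded. The reduced energy is quadratic in the error, so for small $\beta$ the error only changes the coefficient $\frac14$ slightly. Hence the ansatz needs no correction, and it suffices to know each interaction up to a factor $k^{o(1)}$, which the triangle inequality provides. Second, we replace the usual orthogonality constraint by a rank-one quadratic penalty. The Hessian is then invertible on the whole of $\Hs$ by a direct inequality. No projections, multipliers, weighted norms or blow-up arguments are needed. Apart from textbook analysis, we use only the decay and the nondegeneracy of $U$.

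The passage to a non-local equation is due to \cite{PV}. The polygonal ansatz, the $H^1$ setting and the choice of $\rho$ as an extremum of a reduced energy come from \cite{WY}; see \cite{AB} for the general method. Reduced energies are used for systems in \cite{PW,LWW}. In particular, the finer analysis of \cite{LWW} shows that the correction is negligible in the energy when the frequencies are equal, and it covers large couplings, which we do not. Quadratic penalties go back to Courant \cite{C}. Theorem \ref{sharp} uses a local Pohozaev identity, a familiar tool for polygonal solutions (see for instance \cite{GMPY}).

Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s2} and \ref{s3}, respectively. Appendix \ref{appA} collects the elementary estimates on $W_\rho$, and Appendix \ref{appB} proves the invertibility of the Hessian.

\medskip
\emph{Notation.} Integrals are over $\R^n$ unless a domain is shown. The positive constants $c,C$ depend only on $n,d,V$, while $c_\eps,C_\eps$ may also depend on $\eps$. The integer $k$ is always large, and $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $\rho$ and $\beta$ in the ranges considered. We decrease $\beta_0$ finitely many times, depending only on $n,d,V$.

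\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{The non-local equation and its energy}
For $u\in\Hs$ set
\[
K[u]:=\sum_{i=2}^du^2\circ\Theta_i=\sum_{i=2}^du^2\circ\Theta_i^{-1}.
\]
The two sums agree because $u$ is invariant under $\Theta_2^d$. Hence $K[u]$ has the symmetries of $\Hs$, and $\int v^2K[u]=\int u^2K[v]$ for $u,v\in\Hs$. The functions $u_i=u\circ\Theta_i$ solve \eqref{sys} exactly when
\begin{equation}\label{eq}
-\Delta u+Vu=u^3+\beta uK[u].
\end{equation}
We give $\Hs$ the Hilbert norm \eqref{V2} and consider the smooth functional
\[
J(u):=\frac12\|u\|^2-\frac14\int u^4-\frac\beta4\int u^2K[u].
\]
Its derivative is $J'(u)v=\langle u,v\rangle-\int(u^3+\beta uK[u])v$. Averaging test functions over the symmetry group shows that the critical points of $J$ in $\Hs$ solve \eqref{eq}.

\subsection{The ansatz}
We use the following classical facts (\cite{GNN,K}; see \cite[Lemma 3.1]{DWY}).
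\begin{itemize}
\item[(U1)] $U$ is radially decreasing, $|x|^{(n-1)/2}e^{|x|}U(x)$ has a finite positive limit at infinity, and $|\nabla U|+|D^2U|\le CU$.
\item[(U2)] The problem $-\Delta\psi+\psi=\Lambda U^2\psi$ in $H^1(\R^n)$ has discrete spectrum. Its only eigenvalues $\Lambda\le3$ are $1$, with eigenspace $\R U$, and $3$, with eigenspace spanned by $\partial_1U,\dots,\partial_nU$.
\end{itemize}
Let
\[
\rho=\frac r{2\pi}k\ln k,\qquad 1\le r\le d\nu .
\]
We write $W=W_\rho$, $p_\ell=\rho\xi_\ell$, $U_\ell=U(\cdot-p_\ell)$, and
\[
Y:=\sum_\ell U_\ell^3=-\Delta W+W,\qquad Z:=\partial_\rho Y,\qquad
S:=W^2-\sum_\ell U_\ell^2=\sum_\ell U_\ell(W-U_\ell).
\]
By (U1), $Y+|Z|+|\partial_\rho Z|\le CW$. Three positive quantities compete in the energy:
\[
T:=k\rho^{-\nu},\qquad P:=\int W^2S,\qquad Q:=\int W^2K[W].
\]
They come from the potential, from peaks of the same component, and from peaks of different components. Lemma \ref{aux} shows that, with $a:=\frac12\vi\int U^2$,
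\begin{gather}
W\le C,\qquad \int W^2\le Ck,\qquad \|S\|_\infty=o(1),\qquad\int S=o(k),\label{e1}\\
P=k^{1-r+o(1)},\qquad Q=k^{1-2r/d+o(1)},\label{e2}\\
\frac12\int(V-1)W^2=(a+o(1))T,\qquad\int(V-1)^2W^2=o(T).\label{e3}
\end{gather}

\subsection{Rewriting the problem with a penalty}
Let $\Lambda$ be the first eigenvalue above $3$ in (U2), and set $\theta:=3/\Lambda<1$. Expanding in eigenfunctions, we find $M>0$ such that
\begin{equation}\label{gap}
3\int U^2\psi^2\le\theta\|\psi\|_{H^1}^2+M\Big(\int U^3\psi\Big)^2+M\Big(\int\partial_1(U^3)\,\psi\Big)^2
\end{equation}
for every $\psi\in H^1(\R^n)$ that is even in $x_2,\dots,x_n$. With this $M$, define on $\Hs$
\[
G_\rho(u):=J(u)+\frac M{2k}\,g_\rho(u)^2,\qquad g_\rho(u):=\int Z\,(u-W).
\]
We first find a critical point $u_\rho$ of $G_\rho$ near $W$. We then choose $\rho$ so that $g_\rho(u_\rho)=0$, which makes $u_\rho$ a critical point of $J$.

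\subsection{The linear theory}
Regard $\mathcal L:=G_\rho''(W)$ as a self-adjoint operator on $\Hs$. Since $W\le C$,
\begin{equation}\label{L}
\langle\mathcal L\phi,\phi\rangle=\|\phi\|^2-3\int W^2\phi^2+\frac Mk\Big(\int Z\phi\Big)^2+O(|\beta|)\|\phi\|^2 .
\end{equation}
In particular $\|\mathcal L\|\le C$ by \eqref{e1}. In Appendix \ref{appB} we add up \eqref{gap} over the peaks and obtain the following.

\begin{proposition}\label{inv}
If $|\beta|\le\beta_0$ and $k$ is large, then $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$.
\end{proposition}

\subsection{The error and the energy of the ansatz}
Let $\mathcal E:=-\Delta W+VW-W^3-\beta WK[W]$.

\begin{lemma}\label{err}
We have
\begin{equation}\label{E}
\|\mathcal E\|_2^2\le o(1)(T+P)+C\beta^2Q
\end{equation}
and, for some $\lambda_0=\lambda_0(k,\rho)\in[\frac14,\frac5{16}]$,
\begin{equation}\label{JW}
J(W)=\frac k4\int U^4+(a+o(1))T-\lambda_0P-\frac\beta4Q .
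\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal E=(V-1)W-(W^3-Y)-\beta WK[W]$ and
\[
0\le W^3-Y=\sum_\ell U_\ell(W-U_\ell)(W+U_\ell)\le2WS .
\]
So the squared $L^2$ norms of the three terms of $\mathcal E$ are at most $o(T)$, $4\|S\|_\infty P$ and $\beta^2\|K[W]\|_\infty Q$. With \eqref{e1}, this gives \eqref{E}.

Since $\|W\|^2=\int WY+\int(V-1)W^2$,
\[
J(W)=\frac k4\int U^4+\frac12\int(V-1)W^2-\frac14\int\Big(W^4-2WY+\sum_\ell U_\ell^4\Big)-\frac\beta4Q .
\]
Moreover,
\[
W^4-2WY+\sum_\ell U_\ell^4=\sum_\ell U_\ell(W-U_\ell)\big(W^2+U_\ell(W-U_\ell)\big).
\]
This lies between $W^2S$ and $\frac54W^2S$, because $0\le U_\ell(W-U_\ell)\le W^2/4$. Now \eqref{JW} follows from \eqref{e3}.
\end{proof}

\subsection{Solving the penalized problem}
From now on $\beta$, $b$ and $r_*$ are as in Theorem \ref{main}. Fix
\[
0<\delta<\min\Big\{\frac12,\ \nu-1,\ \frac d2(b_*-\bar b)\Big\},
\]
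and restrict $r$ to $I:=[r_*-\delta,r_*+2\delta]\subset[1,d\nu]$. Since $T=k^{1-\nu+o(1)}$, \eqref{e2} gives
\begin{equation}\label{ratio}
\frac PT=k^{\nu-r+o(1)},\qquad\frac{|\beta|Q}T=k^{\nu-b-2r/d+o(1)} .
\end{equation}
By the definition of $r_*$, the larger of the exponents $\nu-r$ and $\nu-b-2r/d$ vanishes at $r=r_*$. Both are therefore at most $\delta$ on $I$, and \eqref{E} yields
\begin{equation}\label{small}
\|\mathcal E\|_2^2\le k^{1-\nu+\delta+o(1)}=o(1).
\end{equation}

\begin{proposition}\label{fix}
For $k$ large and $r\in I$, the functional $G_\rho$ has a critical point $u_\rho=W+\phi_\rho\in\Hs$, of class $C^1$ in $\rho$, such that
\[
\|\phi_\rho\|\le C\|\mathcal E\|_2,\qquad|G_\rho(u_\rho)-J(W)|\le C\|\mathcal E\|_2^2 .
\]
\end{proposition}

\begin{proof}
As $g_\rho(W)=0$, we have $G_\rho(W)=J(W)$ and $\|G_\rho'(W)\|=\|J'(W)\|\le C\|\mathcal E\|_2$. The penalty is quadratic, $W\le C$, and $H^1$ embeds in $L^3\cap L^4$. Hence
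\[
\|G_\rho''(W+\phi)-\mathcal L\|\le C\|\phi\|\quad\text{for }\|\phi\|\le1 .
\]
By Proposition \ref{inv}, the map $\mathcal T(\phi):=\phi-\mathcal L^{-1}G_\rho'(W+\phi)$ satisfies $\|\mathcal T'\|\le\frac12$ on a ball $\|\phi\|\le c$. By \eqref{small}, $\|\mathcal T(0)\|\le C\|\mathcal E\|_2<c/2$. So $\mathcal T$ has a unique fixed point $\phi_\rho$ in that ball, and $\|\phi_\rho\|\le2\|\mathcal T(0)\|$. It is $C^1$ in $\rho$ by uniqueness and the implicit function theorem. The last estimate is Taylor's formula at $W$.
\end{proof}

\subsection{The reduced energy}
Set $F(\rho):=G_\rho(u_\rho)-\frac k4\int U^4$.

\begin{lemma}\label{red}
For $k$ large and $r\in I$, there are $\lambda,\mu\in[\frac18,\frac12]$, depending on $k,\rho,\beta$, such that
\begin{equation}\label{F}
F(\rho)=(a+o(1))T-\lambda P-\mu\beta Q .
\end{equation}
If $F'(\rho)=0$, then $u_\rho$ solves \eqref{eq}.
\end{lemma}

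\begin{proof}
By Proposition \ref{fix} and \eqref{E}, $G_\rho(u_\rho)$ differs from $J(W)$ by at most $o(1)(T+P)+C\beta_0|\beta|Q$. So \eqref{F} follows from \eqref{JW} once $C\beta_0\le\frac18$.

Since $G_\rho'(u_\rho)=0$, only the explicit dependence of the penalty on $\rho$ contributes to $F'$:
\[
F'(\rho)=\frac Mk\,g_\rho(u_\rho)\Big(\int\phi_\rho\,\partial_\rho Z-\int Z\,\partial_\rho W\Big).
\]
By \eqref{e1}, the first integral is $O(\sqrt k\,\|\phi_\rho\|)=o(k)$. In the second, the diagonal terms add up to $3k\int U^2(\partial_1U)^2$ and the others to $O(\int S)=o(k)$. So the bracket does not vanish. Hence $F'(\rho)=0$ forces $g_\rho(u_\rho)=0$, and then $J'(u_\rho)=G_\rho'(u_\rho)=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $f(r):=\operatorname{sign}(\vi)F(\rho)$ for $r\in I$. Recall that $a$, $\beta$ and $\vi$ have the same sign. We compare three values of $f$ by means of \eqref{ratio} and \eqref{F}.

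First take $r=r_*-\delta$. In case (i), $(P+\beta Q)/T\to\infty$, so $f(r)<0$. In case (ii),
\[
r_*=\tfrac d2(\nu-b)\ge\nu+\tfrac d2(b_*-\bar b)>\nu+\delta .
\]
Thus $P/T\to0$ and $|\beta|Q/T\to\infty$, and again $f(r)<0$.

For $r\ge r_*+\delta$ both ratios in \eqref{ratio} tend to $0$, so $f(r)=(|a|+o(1))T$. For fixed $k$, $T$ is a constant multiple of $r^{-\nu}$. Therefore, for $k$ large,
\[
f(r_*+\delta)>f(r_*+2\delta)>0>f(r_*-\delta).
\]
So $f$ has a maximum point in the interior of $I$. By Lemma \ref{red}, it gives a solution $u=W+\phi$ of \eqref{eq} with $\|\phi\|=o(1)$ and $|r-r_*|\le2\delta$. Since $\beta_0$ does not depend on $\delta$, we may let $\delta\to0$ slowly as $k\to\infty$, and then $r=r_*+o(1)$.

Next,
\[
-\Delta\phi+\phi=(1-V)\phi-\mathcal E+(u^3-W^3)+\beta\big(uK[u]-WK[W]\big).
\]
The right-hand side tends to $0$ in $L^2$, because $W\le C$ and $H^1$ embeds in $L^2\cap L^6$. Hence $\|\phi\|_\infty\le C\|\phi\|_{H^2}=o(1)$.

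Finally, test \eqref{eq} with $u_-:=\max\{-u,0\}\le|\phi|$. This gives
\[
\|u_-\|^2=\int u_-^4+\beta\int u_-^2K[u]\le(o(1)+C\beta_0)\|u_-\|^2 .
\]
So $u_-=0$ if $\beta_0$ is small, and $u>0$ by the strong maximum principle. \qed

\begin{rem}\label{nec}
Suppose that \eqref{V2} fails. Since $V\to1$, the bottom of the spectrum of $-\Delta+V$ is then a nonpositive eigenvalue with an eigenfunction $\varphi>0$. Test \eqref{sys} with $\varphi$, sum over $i$, and use $u_iu_j^2\le\frac13u_i^3+\frac23u_j^3$. Any positive $H^1$ solution must satisfy $0\ge(1-(d-1)|\beta|)\sum_i\int\varphi u_i^3$. So there is none when $|\beta|<1/(d-1)$.
\end{rem}

\section{Proof of Theorem \ref{sharp}}\label{s3}

Suppose that such a sequence exists, and put $r:=2\pi R$. We use the distances $t,s$ and the weights $\omega_\eps$ of \eqref{ts} and \eqref{om}; those formulas hold for any $r>0$. Write \eqref{eq} as
\[
-\Delta u+qu=0,\qquad q:=V-u^2+|\beta|K[u].
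\]
The function $q$ is uniformly bounded. So $u$ tends to $0$ at infinity, and Harnack's inequality with the interior gradient estimate gives $|\nabla u|\le Cu$.

\begin{lemma}\label{bar}
Let $0<\eps<V(0)/4$ and $h(\tau):=e^{-(1-\eps)\tau}+e^{-s-\eps\tau}$. For $k$ large,
\[
c_\eps e^{-(1+\eps)|x-p_1|}\le u(x)\le C_\eps\sum_\ell h(|x-p_\ell|).
\]
Consequently $\int u^2K[u]\le k^{1-2r/d+o(1)}$.
\end{lemma}

\begin{proof}
Since $V\le1$ and $\beta\to0$, $u$ is a supersolution of $-\Delta+1+\eps$. The function $e^{-(1+\eps)|x-p_1|}$ is a subsolution outside $B(p_1,2/\eps)$, and $u\ge c_\eps$ in that ball. The maximum principle gives the lower bound.

By \eqref{om}, $W\le C\max_\ell e^{-|x-p_\ell|/2}$. So there is $L=L(\eps)$ such that $q\ge V-\eps/2\ge3\eps$ outside $D:=\bigcup_\ell B(p_\ell,L)$. With $\tau=|x-p_\ell|$,
\[
(-\Delta+q)\,h(\tau)\ge\big(q-(1-\eps)^2\big)e^{-(1-\eps)\tau}+(q-\eps^2)e^{-s-\eps\tau}.
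\]
Let $x\notin D$. If $\tau\le\rho/2$, then $|x|\ge\rho/2$, so $q\ge1-\eps$ and both terms are nonnegative. If $\tau\ge\rho/2$, their sum is at least $e^{-\eps\tau}(\eps e^{-s}-e^{-(1-2\eps)\rho/2})$, which is positive because $s=o(\rho)$. In $D$ the upper bound is clear, so the maximum principle gives it everywhere.

If $\tau+\tau'\ge s$, then $h(\tau)h(\tau')\le4e^{-(1-2\eps)s}e^{-\eps(\tau+\tau')}$. Hence $u\,(u\circ\Theta_i)\le C_\eps e^{-(1-2\eps)s}\omega_\eps$ for $i\ge2$. Square, integrate, and recall that $\eps$ is arbitrarily small.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Let $\Sigma:=\{x:|\arg(x_1+\mathrm ix_2)|<\pi/k\}$. On its two faces the normal derivative of $u$ vanishes by symmetry, and the outer normal has first component $-\sin(\pi/k)$. Multiply \eqref{eq} by $\partial_1u$ and integrate over $\Sigma$:
\begin{equation}\label{poh}
\sin\frac\pi k\int_{\partial\Sigma}\Big(\frac{|\nabla u|^2+Vu^2}2-\frac{u^4}4\Big)+\frac12\int_\Sigma u^2\,\partial_1V=|\beta|\int_\Sigma uK[u]\,\partial_1u .
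\end{equation}

On $\partial\Sigma$ we have $u=o(1)$, so the first integrand is at least $cu^2$. In $\Sigma$ we have $\partial_1V\ge0$. Restrict the first integral to the points within distance $1$ of $\frac12(p_1+p_2)\in\partial\Sigma$, where $u^2\ge c_\eps e^{-(1+\eps)t}$ by Lemma \ref{bar}. Restrict the second to $B(p_1,1)$. We find that the left-hand side of \eqref{poh} is at least
\[
k^{-1-r+o(1)}+k^{-1-\nu+o(1)}.
\]

For the right-hand side, let $X:=(x_1,x_2,0)/\sqrt{x_1^2+x_2^2}$. This field is invariant under the rotations $\Theta_i$, so $\int K[u]\,X\cdot\nabla(u^2)=\int u^2\,X\cdot\nabla K[u]$. Since $\operatorname{div}X\ge0$,
\[
k\int_\Sigma uK[u]\,X\cdot\nabla u=\frac14\int X\cdot\nabla\big(u^2K[u]\big)\le0 .
\]
In $\Sigma$ we have $|\partial_1u-X\cdot\nabla u|\le\frac\pi k|\nabla u|\le Cu/k$. So the right-hand side of \eqref{poh} is at most
\[
C|\beta|k^{-2}\int u^2K[u]\le k^{-1-b-2r/d+o(1)}.
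\]
Comparing exponents gives $b\le\min\{r,\nu\}-2r/d\le\nu(1-2/d)=b_*$, a contradiction.
\end{proof}

\begin{rem}\label{nosym}
For these potentials, (R) fails even if $u$ is not required to lie in $\Hs$. Fix a small $\eta>0$ and a large $k$. Suppose that, for a sequence $\beta\uparrow0$, there are positive solutions $u_i=u\circ\Theta_i$ with $\|u-W_\rho\|_\infty\le\eta$ and $\rho/(k\ln k)\in[R/2,2R]$. A subsequence converges locally to a positive solution of $-\Delta u+Vu=u^3$ with the same two properties. It decays exponentially, since it is bounded and $V-u^2\ge\frac12$ near infinity. As $V$ is radially nondecreasing, the moving plane theorem \cite{GNN,LN} shows that $u$ is radially symmetric and decreasing about some point. But $u\ge U(0)-\eta$ at $p_1$ and $p_2$, while $u\le2\eta$ at their midpoint, which is impossible. For the scalar equation this obstruction is noted in \cite{WY}.
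\end{rem}

\appendix
\section{Auxiliary estimates}\label{appA}

The peaks of $W$ form a regular $k$-gon of side $t$. The peaks of all the functions $W\circ\Theta_i$ together form a regular $dk$-gon $\mathcal P$ of side $s$. Here
\begin{equation}\label{ts}
t=2\rho\sin\frac\pi k=(r+o(1))\ln k,\qquad s=2\rho\sin\frac\pi{dk}=\Big(\frac rd+o(1)\Big)\ln k .
\end{equation}
The unit balls centred at the points of $\mathcal P$ are disjoint. Comparing the sum with an integral, we get for $0<\eps\le1$
\begin{equation}\label{om}
\omega_\eps(x):=\sum_{p\in\mathcal P}e^{-\eps|x-p|}\le C_\eps,\qquad\int\omega_\eps\le C_\eps k .
\end{equation}

\begin{lemma}\label{aux}
Estimates \eqref{e1}, \eqref{e2} and \eqref{e3} hold uniformly for $1\le r\le d\nu$.
\end{lemma}

\begin{proof}
By (U1), $W\le C\omega_1$. By the triangle inequality,
\[
U(x-p)U(x-p')\le Ce^{-(1-\eps)|p-p'|}e^{-\eps|x-p|}e^{-\eps|x-p'|}.
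\]
Summing over pairs of peaks gives
\[
S\le C_\eps e^{-(1-\eps)t}\omega_\eps,\qquad W\,(W\circ\Theta_i)\le C_\eps e^{-(1-\eps)s}\omega_\eps\quad(2\le i\le d).
\]
This proves \eqref{e1} and, since $\eps$ is arbitrary, the upper bounds in \eqref{e2}. On each of the $k$ balls $B(p_\ell,1)$ we have $W\ge c$, $S\ge cU(t+1)$ and $K[W]\ge U(s+1)^2$. By (U1), this proves the lower bounds.

For $p\in\mathcal P$ we have $\rho\le(1+|x|)(1+|x-p|)$, so \eqref{V1} gives
\[
|V(x)-1|\le C\rho^{-\nu}(1+|x-p|)^\nu .
\]
By dominated convergence, $\rho^\nu\int(V-1)U_\ell^2\to2a$. The same bound gives $\int|V-1|^j\omega_{1/2}\le Ck\rho^{-j\nu}$ for $j=1,2$. Since $W^2=\sum_\ell U_\ell^2+S\le C\omega_{1/2}$ and $S\le o(1)\omega_{1/2}$, we obtain \eqref{e3}.
\end{proof}

\section{Proof of Proposition \ref{inv}}\label{appB}

Let $\vartheta$ be a Lipschitz function of $\min_\ell|x-p_\ell|$ that equals $0$ when this distance is at most $t/4$, equals $\pi/2$ when it is at least $t/2$, and satisfies $|\nabla\vartheta|\le C/t$. Then $\cos\vartheta=\sum_\ell\chi_\ell$, where the $\chi_\ell$ vanish outside the disjoint balls $B(p_\ell,t/2)$. For $\phi\in\Hs$, expanding the gradients gives the IMS localization formula \cite{CFKS}
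\[
\|\phi\cos\vartheta\|^2+\|\phi\sin\vartheta\|^2=\|\phi\|^2+\int|\nabla\vartheta|^2\phi^2 .
\]
Since $V=1+o(1)$ on these balls, it follows that $\sum_\ell\|\chi_\ell\phi\|_{H^1}^2\le(1+o(1))\|\phi\|^2$.

Apply \eqref{gap} to $\psi=(\chi_1\phi)(\cdot+p_1)$ and multiply by $k$. By symmetry,
\[
3\int\sum_\ell\chi_\ell^2U_\ell^2\phi^2\le(\theta+o(1))\|\phi\|^2+\frac Mk\Big(\int\sum_\ell\chi_\ell U_\ell^3\phi\Big)^2+\frac Mk\Big(\int\sum_\ell\chi_\ell\,\partial_\rho(U_\ell^3)\phi\Big)^2 .
\]
Replacing each $\chi_\ell$ by $1$ changes the coefficients of $\phi^2$ and $\phi$ by at most $Ce^{-t/4}\omega_1$. This function is $o(1)$ in $L^\infty$ and $o(\sqrt k)$ in $L^2$. Using \eqref{e1}, we get
\[
3\int W^2\phi^2\le(\theta+o(1))\|\phi\|^2+\frac Mk\Big(\int Y\phi\Big)^2+\frac Mk\Big(\int Z\phi\Big)^2 .
\]
Let $\kappa:=(1-\theta)/2$. For $\beta_0$ small and $k$ large, \eqref{L} now gives
\begin{equation}\label{pos}
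\langle\mathcal L\psi,\psi\rangle\ge\kappa\|\psi\|^2\quad\text{if }\psi\in\Hs\text{ and }\int Y\psi=0 .
\end{equation}

In $\int WY$ and $\int WZ$ the off-diagonal terms add up to $O(\int S)=o(k)$, and $\int U\,\partial_1(U^3)=0$. With \eqref{e3}, this gives $\|W\|^2=k\int U^4+o(k)$ and $\int WZ=o(k)$. Also $\int W^4\ge k\int U^4$. Hence, by \eqref{L},
\begin{equation}\label{neg}
\langle\mathcal LW,W\rangle\le(-2+o(1)+C\beta_0)\|W\|^2\le-\kappa\|W\|^2 .
\end{equation}

Since $\int YW>0$, any $\phi\in\Hs$ can be written as $\phi=\psi+w$ with $\int Y\psi=0$ and $w\in\R W$. The symmetry of $\mathcal L$, together with \eqref{pos} and \eqref{neg}, gives
\[
\|\mathcal L\phi\|\big(\|\psi\|+\|w\|\big)\ge\langle\mathcal L\phi,\psi-w\rangle
=\langle\mathcal L\psi,\psi\rangle-\langle\mathcal Lw,w\rangle\ge\frac\kappa2\big(\|\psi\|+\|w\|\big)^2 .
\]
So $\|\mathcal L\phi\|\ge\frac\kappa2\|\phi\|$. As $\mathcal L$ is self-adjoint, it is invertible and $\|\mathcal L^{-1}\|\le2/\kappa$. \qed

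\end{document}
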